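\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\rH}{\mathrm H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\bP}{\mathbf P}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
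\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Derived categories of rational homogeneous varieties]{Derived Categories of Rational Homogeneous Varieties in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rational homogeneous varieties in positive characteristic need not be Fano, so the reconstruction theorem of Bondal and Orlov does not apply to them. We prove that derived equivalent rational homogeneous varieties are nevertheless isomorphic in every characteristic $p\geq7$, and that this fails for $p=2,3,5$. The positive result comes from the discriminant of an equivariant Euler form. The counterexamples are homogeneous under $\SL_5$, $\Spin_{10}$ and $E_7$. They are induced from a derived equivalence between projectivized Frobenius pullbacks of the tautological bundles on the two spinor varieties of $\Spin_{2p+2}$. In characteristic $2$ we also show that the Frobenius preimages of orthogonal projective subbundles over the middle Grassmannian are derived equivalent.
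\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivations}
Let $k$ be an algebraically closed field. A \textbf{rational homogeneous variety} is a smooth projective variety with a transitive action of a smooth connected affine algebraic group. In characteristic $0$ these are the flag varieties $G/P$. They are Fano, so each is determined by its derived category, by the theorem of Bondal and Orlov (\cite{BO01}).

In characteristic $p>0$ the stabilizer $P$ can be nonreduced, and there are infinitely many rational homogeneous varieties already in dimension $3$. For $p>3$ they were classified by Wenzel (\cite{Wenzel}) and Haboush--Lauritzen (\cite{HL}). A basic example is the hypersurface
\[
\{x_0^py_0+\dots+x_m^py_m=0\}\subset\bP^m\times\bP^m
\]
studied by Lauritzen and Rao (\cite{LR}). Its anticanonical bundle is $\cO(m+1-p,m)$, which is not ample for $p\geq m+1$. For $p=m+1$, the second projection is a fibration by nonreduced Calabi--Yau hypersurfaces. Fibrations on which the canonical class is trivial are a standard source of derived equivalences, even among rational varieties (\cite{Uehara}, \cite{Toda}). The theorem of Bondal and Orlov therefore leaves the following question open.

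\begin{question}\label{question}
Let $X,Y$ be rational homogeneous varieties over $k$ with $\Db(X)\simeq\Db(Y)$. Is $X$ isomorphic to $Y$?
\end{question}

We answer it in every characteristic.

\begin{theorem}[Theorems \ref{theorem-reconstruction} and \ref{theorem-examples}]\label{theorem-main}
The answer to Question \ref{question} is positive if and only if the characteristic of $k$ is not $2$, $3$ or $5$. In characteristics $2,3,5$ there are counterexamples of dimensions $9,17,53$, homogeneous under $\SL_5$, $\Spin_{10}$, $E_7$ respectively.
\end{theorem}

\begin{remark}
Both varieties in Theorem \ref{theorem-main} are assumed homogeneous. We do not prove that an arbitrary Fourier--Mukai partner of a rational homogeneous variety is homogeneous. We are not aware of earlier work on Question \ref{question} outside the Fano case.
\end{remark}

\subsection{Highlights of other key results}
\subsubsection{A derived invariant of the stabilizer}
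Write $X=G/P$, and let $T\subset P$ be a maximal torus of $G$. There is a largest Schubert variety $Z\subset X$ on which the canonical class is numerically trivial, and it is smooth. We show that a derived equivalence with another rational homogeneous variety $Y$ can be made $T$-equivariant. It then matches the objects supported on $Z$ with the objects supported on the corresponding subvariety $Z'\subset Y$. Comparing the discriminants of the two Euler forms gives the following.

\begin{theorem}[Proposition \ref{proposition-invariants}]
For $p>3$, the multiset of weights of the normal bundle of $Z\subset X$ at all $T$-fixed points of $Z$ equals the corresponding multiset for $Z'\subset Y$.
\end{theorem}

An estimate along paths in the Dynkin diagram then recovers $P$ up to an automorphism of $G$, provided that $p\geq7$.

\begin{remark}
We transport the group action with Rouquier's theorem (\cite{Rouquier}), as Popa and Schnell did in their work on the Picard variety (\cite{PS}). The comparison of canonical classes on the support of a kernel is due to Kawamata (\cite{Kawamata}).
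\end{remark}

\subsubsection{Spinor varieties}
Let $F$ denote the absolute Frobenius morphism.

\begin{theorem}[Theorem \ref{theorem-spinor}]\label{theorem-spinor-preview}
Let $V$ be a nondegenerate quadratic bundle of rank $2p+2$ on a smooth projective variety in characteristic $p$. Suppose that its maximal orthogonal Grassmannian has two components, with tautological bundles $S^+$ and $S^-$. Then
\[
\Db\bigl(\bP(F^*S^+)\bigr)\simeq\Db\bigl(\bP(F^*S^-)\bigr).
\]
\end{theorem}

Over a point, the two varieties are exchanged by an outer automorphism of $\Spin_{2p+2}$. To separate them, we realize $D_{p+1}$ as a Levi subdiagram of $E_{p+2}$, where $E_4=A_4$ and $E_5=D_5$. This is possible exactly for $p=2,3,5$.

\subsubsection{Projective duality in characteristic $2$}
\begin{theorem}[Theorem \ref{theorem-projective}, Corollary \ref{corollary-many}]\label{theorem-projective-preview}
Assume $p=2$, and let $V$ be a vector bundle of rank $2m\geq4$ on a smooth projective variety. Let $W$ be the tautological subbundle on the Grassmannian of $m$-planes in $F^*V$. Over this Grassmannian, the preimages of $\bP(W)$ in $\bP(V)$ and of $\bP(W^\perp)$ in $\bP(V^\vee)$ under relative Frobenius are derived equivalent. Consequently, for every $r\geq1$ there are $2^r$ pairwise nonisomorphic, derived equivalent projective homogeneous varieties for $\SL_{8r}$.
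\end{theorem}

\begin{remark}
The varieties in Theorem \ref{theorem-projective-preview} are families of intersections of totally singular quadrics, whose Clifford algebras are commutative. The theorem is thus a counterpart of the duality between intersections of quadrics and Clifford algebras (\cite{BO95}, \cite{Kuznetsov}, \cite{ABB}), although our proof does not use that duality. The incidence variety of two spinor varieties, which underlies Theorem \ref{theorem-spinor-preview}, is the roof of type $D$ in \cite{Kanemitsu}.
\end{remark}

\subsection{Conventions}
\begin{enumerate}
\item From now on $k$ is algebraically closed of characteristic $p>0$. Varieties are irreducible, and points are closed.
\item $\Db(X)$ is the bounded derived category of coherent sheaves. Functors are derived, and equivalences are exact and $k$-linear.
\item $\bP(V)$ parametrizes lines in $V$. We often omit pullbacks of vector bundles from the notation.
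\item Transitivity of an action refers to $k$-points. Stabilizers are scheme-theoretic, and orbits have their reduced structure.
\end{enumerate}

\part{Reconstruction in characteristic at least $7$}

\section{Parabolic subgroup schemes}\label{section-parabolic}

\subsection{Level functions}
Let $\Phi$ be a reduced root system with positive roots $\Phi^+$ and simple roots $\Delta$. We identify $\Delta$ with its Dynkin diagram, which is a forest. For an element $\gamma$ of the root lattice, $\gamma[\alpha]$ denotes the coefficient of $\alpha\in\Delta$. For $S\subset\Delta$, let $\Phi_S$ be the subsystem spanned by $S$, and put
\[
\sigma_S=\sum_{\gamma\in\Phi_S^+}\gamma .
\]
Then $\langle\sigma_S,\alpha^\vee\rangle=2$ for $\alpha\in S$, and $\langle\sigma_S,\alpha^\vee\rangle\leq0$ for $\alpha\in\Delta\setminus S$.

\begin{definition}
A \textbf{level function} is a map $n:\Delta\to\bZ_{\geq0}\cup\{\infty\}$. We extend it to positive roots by $n(\gamma)=\min_{\alpha\in\supp\gamma}n(\alpha)$, and we set
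\[
\kappa_n=\sum_{\gamma\in\Phi^+,\ n(\gamma)<\infty}p^{n(\gamma)}\gamma,
\qquad
J(n)=\{\alpha\in\Delta:\langle\kappa_n,\alpha^\vee\rangle=0\}.
\]
We also set $S_j(n)=\{\alpha\in\Delta:n(\alpha)\geq j\}$ and $I(n)=\{\alpha\in\Delta:n(\alpha)=\infty\}$.
\end{definition}

Put $S=S_1(n)$, and let $\bar n=n|_S-1$, which is a level function on $S$. The positive roots outside $\Phi_S$ are those of level $0$, so
\begin{equation}\label{equation-recursion}
\kappa_n=\sigma_\Delta-\sigma_S+p\,\kappa_{\bar n}.
\end{equation}
In particular
\begin{equation}\label{equation-pairing}
\langle\kappa_n,\alpha^\vee\rangle=p\,\langle\kappa_{\bar n},\alpha^\vee\rangle\quad\text{for }\alpha\in S,
\qquad\text{and}\qquad J(\bar n)=J(n)\cap S.
\end{equation}
After finitely many steps $n\mapsto\bar n$, no finite values remain. We call the number of steps needed the \textbf{depth} of $n$.

\begin{lemma}\label{lemma-signs}
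\leavevmode
\begin{enumerate}
\item We have $I(n)\subset J(n)$.
\item A connected component of $\Delta$ that is not contained in $I(n)$ is not contained in $J(n)$.
\item If $\beta\in J(n)$ and $n(\beta)=0$, then $\beta$ is adjacent to a component of $S_1(n)$ that is not contained in $J(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the depth, the case of depth $0$ being trivial. Part (1) follows from \eqref{equation-pairing}.

If $n(\beta)=0$, then \eqref{equation-recursion} gives $\langle\kappa_n,\beta^\vee\rangle\geq2+p\langle\kappa_{\bar n},\beta^\vee\rangle$. The element $\kappa_{\bar n}$ is supported on those components of $S$ that are not contained in $I(n)$. Hence, if $\beta\in J(n)$, then $\beta$ is adjacent to such a component. By (2) for $\bar n$ and \eqref{equation-pairing}, this component is not contained in $J(n)$. This proves (3).

For (2), let $C$ be the component in question. If it has a vertex of finite positive level, apply (2) for $\bar n$. Otherwise it has a vertex $\beta$ of level $0$, and $\beta\notin J(n)$ by (1) and (3).
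\end{proof}

\subsection{Tangent weights}
Let $G$ be a simply connected semisimple group with root system $\Phi$, maximal torus $T$, and Borel subgroup $B$ corresponding to $\Phi^+$. For $S\subset\Delta$, let $P_S\supset B$ be the reduced parabolic subgroup whose Levi factor $L_S$ has root system $\Phi_S$. Put $P^\alpha=P_{\Delta\setminus\{\alpha\}}$, and let $G_j$ be the $j$-th Frobenius kernel. A level function defines a subgroup scheme
\[
P(n)=\bigcap_{\alpha\in\Delta,\ n(\alpha)<\infty}G_{n(\alpha)}P^\alpha,
\qquad\text{with}\quad P(n)_{\red}=P_{I(n)}.
\]

\begin{theorem}[{\cite{Wenzel}, \cite{HL}}]\label{theorem-wenzel}
If $p>3$, every closed subgroup scheme of $G$ containing $B$ is of the form $P(n)$.
\end{theorem}

We write $R(T)$ for the representation ring of $T$. Its units are the elements $\pm e^\lambda$.

\begin{lemma}\label{lemma-products}
Let $M,M'$ be finite multisets of positive integer multiples of positive roots. If $\prod_{\lambda\in M}(1-e^\lambda)$ and $\prod_{\lambda\in M'}(1-e^\lambda)$ agree up to a unit of $R(T)$, then $M=M'$.
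\end{lemma}
\begin{proof}
In each product the unique term of least height is $1$, so the unit is $1$. The terms of least positive height give the elements of least height in $M$ and in $M'$, with multiplicity. Cancel these factors and repeat.
\end{proof}

The following computation is well known (see \cite{HL}).

\begin{lemma}\label{lemma-weights}
Let $X=G/P(n)$, with base point $x_0$. The weights of $T$ on the cotangent space at $x_0$ are the $p^{n(\gamma)}\gamma$, for $\gamma\in\Phi^+\setminus\Phi_{I(n)}$. In particular, the pullback of $\omega_X^{-1}$ to the curve $P_{\{\alpha\}}/B\subset G/B$ has degree $\langle\kappa_n,\alpha^\vee\rangle$.
\end{lemma}
\begin{proof}
Let $U$ be the unipotent radical of the parabolic subgroup opposite to $P_{I(n)}$. As a $T$-variety it is a product of root subgroups, with coordinates $u_\gamma$ of weight $\gamma\in\Phi^+\setminus\Phi_{I(n)}$. The subscheme $U\cap P(n)$ is defined by the equations $u_\gamma^{p^{n(\gamma)}}=0$.

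The orbit $\Omega=Ux_0$ is open in $X$, and $U\to\Omega$ is finite and flat. Thus $k[\Omega]$ is a smooth algebra, positively graded by height, and so it is a polynomial ring on $T$-eigenvectors. Moreover $k[U]\simeq k[\Omega]\otimes k[U\cap P(n)]$ as $T$-modules. The character of $k[\Omega]$ is therefore $\prod_\gamma(1-e^{p^{n(\gamma)}\gamma})^{-1}$, and Lemma \ref{lemma-products} gives the weights. Their sum is $\kappa_n$, which gives the last statement.
\end{proof}

\section{Recovering a level function}\label{section-combinatorics}

We start with the estimate that is responsible for the bound on $p$.

\begin{lemma}\label{lemma-path}
Let $\beta_0,\dots,\beta_m$ be a path of distinct vertices in $S=S_1(n)$. Suppose that $\kappa_n[\beta_0]=\sigma_\Delta[\beta_0]$, and that $n(\beta_d)<\infty$ for some $0\leq d\leq m$. Then
\[
d\geq(p-1)(m-d+1).
\]
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{equation-difference}
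\sigma_\Delta-\kappa_n=\sum_{\gamma\in\Phi_S^+}c_\gamma\gamma,
\end{equation}
where $c_\gamma=1$ if $n(\gamma)=\infty$, and $c_\gamma=1-p^{n(\gamma)}\leq-(p-1)$ otherwise.

For $0\leq i\leq m$, let $R_i$ be the set of $\gamma\in\Phi_S^+$ whose support meets the path exactly in $\{\beta_0,\dots,\beta_i\}$. Supports of roots are connected and $\Delta$ is a forest, so the $R_i$ partition the set of $\gamma\in\Phi_S^+$ with $\gamma[\beta_0]>0$. Put $N_i=\sum_{\gamma\in R_i}\gamma[\beta_0]$.

If $i<m$ and $\gamma\in R_i$, then $\beta_{i+1}$ is adjacent to $\supp\gamma$ and does not belong to it. Hence $\langle\gamma,\beta_{i+1}^\vee\rangle<0$. The reflection in $\beta_{i+1}$ therefore maps $R_i$ injectively into $R_{i+1}$, and it preserves the coefficient of $\beta_0$. It follows that
\[
1\leq N_0\leq N_1\leq\dots\leq N_m.
\]
The roots in $R_i$ have finite level when $i\geq d$. Taking the coefficient of $\beta_0$ in \eqref{equation-difference}, we obtain
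\[
0\leq\sum_{i<d}N_i-(p-1)\sum_{i\geq d}N_i\leq\bigl(d-(p-1)(m-d+1)\bigr)N_d.\qedhere
\]
\end{proof}

Let $\Theta(\Delta)$ be the group generated by the diagram involutions of those components of $\Delta$ that have type $D_m$ with $m\geq8$.

\begin{proposition}\label{proposition-combinatorics}
Assume $p\geq7$. Let $n,n'$ be level functions on $\Delta$ with $\kappa_n=\kappa_{n'}$, and put $J=J(n)=J(n')$. Suppose that
\begin{equation}\label{equation-data}
\sigma_{S_j(n)}[\alpha]=\sigma_{S_j(n')}[\alpha]
\qquad\text{for all }j\geq1\text{ and }\alpha\in\Delta\setminus J.
\end{equation}
Then $n'=n\circ\tau$ for some $\tau\in\Theta(\Delta)$.
\end{proposition}
\begin{proof}
We use induction on the larger of the two depths, the case of depth $0$ being trivial. Write $\kappa=\kappa_n$, $S=S_1(n)$ and $S'=S_1(n')$. By \eqref{equation-difference} for $n$ and for $n'$,
\begin{equation}\label{equation-zeros}
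\kappa[\beta]=\sigma_\Delta[\beta]\qquad\text{for all }\beta\in\Delta\setminus(S\cap S').
\end{equation}
If $\beta\in S\setminus S'$, then Lemma \ref{lemma-path} with $m=d=0$ shows that $n(\beta)=\infty$. By symmetry and Lemma \ref{lemma-signs}(1), the sets $S$ and $S'$ can therefore differ only inside $J$.

\emph{Step 1: components that are not contained in $J$.}
Let $\alpha\in S\setminus J=S'\setminus J$. Both $n(\alpha)$ and $n'(\alpha)$ are finite. Let $C$ and $C'$ be the components of $S$ and $S'$ containing $\alpha$, and suppose that $C\neq C'$.

By \eqref{equation-data} we have $\sigma_C[\alpha]=\sigma_{C'}[\alpha]$. The sum of the vertices of a connected subdiagram is a root, so neither of $C,C'$ contains the other. Choose $\beta\in C\setminus C'$ and $\beta'\in C'\setminus C$ as close to $\alpha$ as possible, at distances $d$ and $d'$. Apart from their last vertices, the paths from $\alpha$ to $\beta$ and to $\beta'$ lie in $C\cap C'$. In particular $\beta\notin S'$ and $\beta'\notin S$, so \eqref{equation-zeros} holds at both. Lemma \ref{lemma-path}, applied to $n$ and the path from $\beta$ to $\alpha$, and then to $n'$ and the path from $\beta'$ to $\alpha$, gives
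\begin{equation}\label{equation-distance}
d,d'\geq p-1\geq6.
\end{equation}

Suppose that the two paths meet only at $\alpha$. The path that runs from $\beta$ through $\alpha$ and stops just before $\beta'$ lies in $C$ and has length $d+d'-1$. Lemma \ref{lemma-path} gives $d\geq(p-1)d'$. Symmetrically $d'\geq(p-1)d$, which is absurd.

The two paths therefore share their first edge. Neither contains the other, so they separate at a branch vertex of $\Delta$, and $\alpha,\beta,\beta'$ lie on its three different arms. In type $E$, one arm has length $1$ and the others have length at most $4$. This would give $\min(d,d')\leq5$, contrary to \eqref{equation-distance}. Hence the component of $\Delta$ containing $\alpha$ has type $D_m$. By \eqref{equation-distance} again, $m\geq8$, and $\beta,\beta'$ are the two vertices exchanged by its involution $\tau$.

\emph{Step 2: reduction to $S=S'$.}
In the situation reached in Step 1, $\kappa$ is $\tau$-invariant by \eqref{equation-zeros}, and $\tau$ fixes $\Delta\setminus J$ pointwise. Thus the hypotheses are preserved if we replace $n'$ by $n'\circ\tau$. After this replacement $\beta'$ lies in neither $S$ nor $S'$, so the conclusion of Step 1 is no longer possible in this component of $\Delta$. Treating every component in this way, we may assume that $S$ and $S'$ have the same components not contained in $J$.

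Now suppose that $\beta\in S\setminus S'$. Then $\beta\in J$ and $n'(\beta)=0$. By Lemma \ref{lemma-signs}(3), $\beta$ is adjacent to a component $C'$ of $S'$ not contained in $J$. But $C'$ is also a component of $S$, so $\beta\in C'$, a contradiction. Hence $S\subset S'$, and $S=S'$ by symmetry.

\emph{Step 3: induction.}
By \eqref{equation-recursion} and \eqref{equation-pairing}, the level functions $\bar n$ and $\bar n'$ on $S$ satisfy the hypotheses of the proposition. They therefore differ by an element of $\Theta(S)$. A subdiagram of type $D_m$ with $m\geq8$ can lie only in a component of type $D$, and its involution extends by the identity on the remaining vertices. So $\Theta(S)\subset\Theta(\Delta)$. Since $n$ and $n'$ both vanish outside $S$, we are done.
\end{proof}

\section{Invariants of a derived equivalence}\label{section-invariants}

In this section $p>3$, and $\cF:\Db(X)\to\Db(Y)$ is an equivalence between rational homogeneous varieties. By Orlov's theorem (\cite{Orlov}), $\cF$ has a kernel $\cP\in\Db(X\times Y)$, unique up to isomorphism. We use the following standard facts (\cite[Chapters 4--6]{Huybrechts}). We have $\dim X=\dim Y$ and
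\begin{equation}\label{equation-serre}
\cP\otimes\omega_X\simeq\cP\otimes\omega_Y.
\end{equation}
The inverse of $\cF$ has kernel $\cP^\vee\otimes\omega_X[\dim X]$. Finally, $\Ext^*(\cP,\cP)$ is the Hochschild cohomology of $X$, so it is $0$ in negative degrees and $k$ in degree $0$.

\subsection{Transporting the group action}
\begin{theorem}[{\cite[Th\'eor\`eme 4.18]{Rouquier}; see also the appendix to \cite{Honigs}}]\label{theorem-rouquier}
An equivalence $\Db(X)\simeq\Db(Y)$ of smooth projective varieties over $k$ induces an isomorphism of algebraic groups
\[
\Aut^0(X)_{\red}\times\Pic^0(X)_{\red}\simeq\Aut^0(Y)_{\red}\times\Pic^0(Y)_{\red}.
\]
On $k$-points, viewed as autoequivalences, it is conjugation by the given equivalence.
\end{theorem}

Our varieties are unirational, so their reduced Picard varieties are trivial. Hence $A=\Aut^0(X)_{\red}$ fixes the class of a very ample line bundle, and is affine. Its radical has a fixed point on $X$. Since the radical is normal and $A$ is transitive, the radical acts trivially. Thus $A$ is semisimple.

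Let $G$ be the simply connected cover of $A$, and use the notation of \S\ref{section-parabolic}. Theorem \ref{theorem-rouquier} gives a transitive action of $G$ on $Y$ such that
\begin{equation}\label{equation-invariance}
(g,g)^*\cP\simeq\cP\qquad\text{for all }g\in G(k).
\end{equation}
Let $x_0\in X$ and $y_0\in Y$ be the unique $B$-fixed points. By Theorem \ref{theorem-wenzel},
\[
X=G/P(n),\qquad Y=G/P(n')
\]
for two level functions $n,n'$. Our aim is to verify the hypotheses of Proposition \ref{proposition-combinatorics}.

\begin{lemma}\label{lemma-equivariant}
The kernel $\cP$ lifts to the $T$-equivariant derived category of $X\times Y$. It defines an equivalence $\Db_T(X)\simeq\Db_T(Y)$ that lifts $\cF$, commutes with twisting by characters, and preserves the $T$-modules $\Ext^i(E,E')$.
\end{lemma}
\begin{proof}
Let $\mu,\pi:T\times X\times Y\to X\times Y$ be the action and the projection. Push $\mathcal Hom(\mu^*\cP,\pi^*\cP)$ forward to $T$. By \eqref{equation-invariance}, every derived fiber of the resulting perfect complex is isomorphic to $\RHom(\cP,\cP)$. Since $T$ is reduced, the cohomology sheaf in degree $0$ is a line bundle whose formation commutes with base change. This line bundle is trivial. A generator is an isomorphism $\theta:\mu^*\cP\to\pi^*\cP$, which we normalize to be the identity over $1\in T$.

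The two sides of the cocycle identity for $\theta$ differ by a unit on $T\times T$ that equals $1$ on $T\times\{1\}$ and on $\{1\}\times T$. A unit on a torus is a scalar multiple of a character, so this unit is $1$. The pullback of $\cP$ to each $T^j\times X\times Y$ has no negative self-extensions. Hence there are no higher coherence conditions, and $(\cP,\theta)$ descends to the quotient stack $[(X\times Y)/T]$.

The equivariant kernel $\cP^\vee\otimes\omega_X[\dim X]$ defines an adjoint of the resulting functor. The unit and counit are isomorphisms, since they become so after forgetting the action. The other assertions hold for any equivariant lift of the kernel of an equivalence.
\end{proof}

\subsection{The support of the kernel}
\begin{lemma}\label{lemma-support}
We have $\kappa_n=\kappa_{n'}$. Put $J=J(n)$, $Z=P_Jx_0$ and $Z'=P_Jy_0$. Then an object $E$ is supported on $Z$ if and only if $\cF(E)$ is supported on $Z'$.
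\end{lemma}
\begin{proof}
Let $\Sigma\subset X\times Y$ be the support of $\cP$. It is closed and $G$-stable. If $C$ is a smooth projective curve mapping to $\Sigma$, the pullback of $\cP$ to $C$ has a cohomology sheaf of positive rank. Taking its degree in \eqref{equation-serre}, we see that
\begin{equation}\label{equation-degrees}
\deg\omega_X|_C=\deg\omega_Y|_C.
\end{equation}

By Borel's fixed point theorem, $(x_0,y_0)\in\Sigma$. Apply \eqref{equation-degrees} to the maps $P_{\{\alpha\}}/B\to\Sigma$ given by $g\mapsto(gx_0,gy_0)$. Lemma \ref{lemma-weights} shows that $\langle\kappa_n,\alpha^\vee\rangle=\langle\kappa_{n'},\alpha^\vee\rangle$ for all $\alpha\in\Delta$, so $\kappa_n=\kappa_{n'}$.

The subset $\{gB:(gx_0,y_0)\in\Sigma\}$ of $G/B$ is closed and $B$-stable. If it contains the Bruhat cell of $w$, it contains the curve $P_{\{\alpha\}}/B$ for every simple reflection $s_\alpha$ in a reduced word for $w$. By \eqref{equation-degrees}, each such $\alpha$ lies in $J$. The subset is therefore contained in $P_J/B$. By $G$-invariance,
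\[
(gx_0,hy_0)\in\Sigma\quad\Longrightarrow\quad gP_J=hP_J.
\]
The kernels of $\cF$ and of its inverse are both supported on $\Sigma$, so the last assertion follows.
\end{proof}

Write $I=I(n)$, which is contained in $J$, and let $W_I\subset W_J$ be the Weyl groups of $\Phi_I\subset\Phi_J$. The orbit $Z=L_Jx_0$ is smooth and projective, and the orbit map $P_J/P_I\to Z$ is a universal homeomorphism. Thus $Z$ has dimension $|\Phi_J^+\setminus\Phi_I|$, and its $T$-fixed points are the $wx_0$ for $w\in W_J/W_I$.

The central torus of $L_J$ acts trivially on $Z$. By Lemma \ref{lemma-weights} and a dimension count, the conormal weights of $Z$ at $x_0$ are exactly the $p^{n(\gamma)}\gamma$ with $\gamma\in\Phi^+\setminus\Phi_J$. The conormal weights at all fixed points of $Z$ therefore form the multiset
\begin{equation}\label{equation-multiset}
M(n)=\bigl\{\,p^{n(\gamma)}w\gamma\ :\ w\in W_J/W_I,\ \gamma\in\Phi^+\setminus\Phi_J\,\bigr\},
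\end{equation}
where $w$ runs over coset representatives. Note that $W_J$ preserves $\Phi^+\setminus\Phi_J$, and it does not change the coefficient of any $\alpha\in\Delta\setminus J$.

\subsection{The discriminant of the Euler form}
Let $K^T_Z(X)$ be the Grothendieck group of the category of objects of $\Db_T(X)$ supported on $Z$. It is an $R(T)$-module, with the sesquilinear form
\[
\chi_X(E,E')=\sum_i(-1)^i\ch\Ext^i_X(E,E')\in R(T).
\]

\begin{lemma}\label{lemma-discriminant}
The module $K^T_Z(X)$ is free of rank $|W_J/W_I|$. Up to a unit, the Gram determinant of $\chi_X$ in any basis is $\prod_{\lambda\in M(n)}(1-e^\lambda)$.
\end{lemma}
\begin{proof}
Let $i:Z\to X$ be the inclusion. By d\'evissage and the smoothness of $Z$, the map $i_*:K^T(Z)\to K^T_Z(X)$ is an isomorphism.

Consider the two Bia\l ynicki-Birula decompositions of $Z$ for a regular dominant cocharacter and its inverse (\cite{BB}). Their cells are $T$-equivariantly isomorphic to representations. As sets, they are the images of the Bruhat cells and of the opposite Bruhat cells of $P_J/P_I$. Let $Z_w$ and $Z^w$ be their closures. By the localization sequence and homotopy invariance (\cite{Thomason87}), each of the families $[\cO_{Z_w}]$ and $[\cO_{Z^w}]$ generates $K^T(Z)$.

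The intersection $Z_w\cap Z^v$ is empty unless $v\leq w$. The varieties $Z_w$ and $Z^w$ meet only at $wx_0$, where they are smooth and transversal. Hence the matrix with entries $\chi_Z(\cO_{Z_w}^\vee,\cO_{Z^v})$ is unitriangular. It follows that both families are bases, and that $\chi_Z$ is unimodular.

Let $N$ be the normal bundle of $Z$. Adjunction and the self-intersection formula give
\[
\chi_X(i_*E,i_*E')=\chi_Z\bigl([E]\cdot\lambda_{-1}(N^\vee),[E']\bigr).
\]
Restriction to $Z^T$ becomes an isomorphism over the fraction field of $R(T)$ (\cite{Thomason92}). Multiplication by $\lambda_{-1}(N^\vee)$ on $K^T(Z)$ therefore has determinant
\[
\prod_{z\in Z^T}\lambda_{-1}(N_z^\vee)=\prod_{\lambda\in M(n)}(1-e^\lambda).
\]
The involution $e^\lambda\mapsto e^{-\lambda}$ changes this product only by a unit, so the lemma follows.
\end{proof}

\begin{proposition}\label{proposition-invariants}
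We have $M(n)=M(n')$, and the level functions $n,n'$ satisfy \eqref{equation-data}.
\end{proposition}
\begin{proof}
Lemmas \ref{lemma-equivariant} and \ref{lemma-support} give an $R(T)$-linear isometry $K^T_Z(X)\simeq K^T_{Z'}(Y)$. By Lemma \ref{lemma-discriminant}, the two modules have the same rank
\[
r=|W_J/W_{I(n)}|=|W_J/W_{I(n')}|.
\]
By Lemmas \ref{lemma-discriminant} and \ref{lemma-products}, $M(n)=M(n')$.

Since $\Phi$ is reduced, an element $p^j\delta$ with $\delta\in\Phi^+$ determines $j$. Fix a finite $j$ and $\alpha\in\Delta\setminus J$. By \eqref{equation-multiset}, the coefficient of $\alpha$ in the sum of the elements of $M(n)$ with exponent $j$ is
\[
rp^j\sum_{\gamma\in\Phi^+,\ n(\gamma)=j}\gamma[\alpha]
=rp^j\bigl(\sigma_{S_j(n)}[\alpha]-\sigma_{S_{j+1}(n)}[\alpha]\bigr).
\]
Here the roots of $\Phi_J$ contribute $0$. The same formula holds for $n'$. Since $S_0(n)=S_0(n')=\Delta$, induction on $j$ gives \eqref{equation-data}.
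\end{proof}

\begin{theorem}\label{theorem-reconstruction}
If $p\geq7$, derived equivalent rational homogeneous varieties over $k$ are isomorphic.
\end{theorem}
\begin{proof}
By Lemma \ref{lemma-support} and Propositions \ref{proposition-invariants} and \ref{proposition-combinatorics}, we have $n'=n\circ\tau$ for an automorphism $\tau$ of the Dynkin diagram. Since $G$ is simply connected, $\tau$ lifts to an automorphism of $G$ preserving $B$ and $T$. This automorphism preserves the Frobenius kernels, so it takes $P(n')$ to $P(n)$. Hence $Y\simeq X$.
\end{proof}

\part{Derived equivalences from Frobenius pullbacks}

\section{A criterion for incidence correspondences}

The following is a version of the criterion of Bondal--Orlov (\cite{BO95}), and its proof follows Bridgeland (\cite{Bridgeland}). The usual criterion fails in positive characteristic (\cite{HLS}), which is why we include condition (2).

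\begin{proposition}\label{proposition-criterion}
Let $X,Y$ be smooth projective varieties of the same dimension. Let $\Gamma\subset X\times Y$ be a smooth closed subvariety whose projections $a:\Gamma\to X$ and $b:\Gamma\to Y$ are flat. Write $\omega_a,\omega_b$ for the relative canonical bundles, and $\Gamma_y\subset X$ for the fiber of $b$ over $y$. Assume that $\omega_a\simeq\omega_b$, and that the following hold for every $y\in Y$:
\begin{enumerate}
\item $\rH^0(\Gamma_y,\cO_{\Gamma_y})=k$;
\item the map from $Y$ to the Hilbert scheme of $X$ is injective on the tangent space at $y$;
\item the complex $b_*\bigl(\omega_a|_{a^{-1}(\Gamma_y)}\bigr)$ vanishes on $Y\setminus\{y\}$.
\end{enumerate}
Then $\cF=a_*b^*:\Db(Y)\to\Db(X)$ is an equivalence.
\end{proposition}
\begin{proof}
We have $\cF(\cO_y)=\cO_{\Gamma_y}$. Up to a shift, the right adjoint of $\cF$ is $b_*(a^*(-)\otimes\omega_a)$. By (3) and the flatness of $a$,
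\[
\RHom(\cO_{\Gamma_y},\cO_{\Gamma_{y'}})=0\qquad\text{whenever }y\neq y'.
\]

Let $\cF^L$ be the left adjoint, and put $Q=\cF^L\cF(\cO_y)$. Then
\[
\Hom(Q,\cO_{y'}[i])=\Ext^i(\cO_{\Gamma_y},\cO_{\Gamma_{y'}}).
\]
This vanishes unless $y'=y$ and $0\leq i\leq\dim X=\dim Y$. For $y'=y$ and $i=0$ it is $k$, by (1). Thus $Q$ is supported at $y$, and its minimal free resolution over $\cO_{Y,y}$ lies in degrees $[-\dim Y,0]$ and has rank $1$ in degree $0$. By the acyclicity lemma (\cite[Lemme 1.8]{PeskineSzpiro}), such a complex with cohomology of finite length is exact in negative degrees. Hence $Q=\cO_{Y,y}/\mathfrak a$ for an ideal $\mathfrak a\subset\mathfrak m_y$, and the counit $Q\to\cO_y$ is surjective.

The long exact sequence of $\Ext$ groups identifies $\Hom(\mathfrak m_y/\mathfrak a,\cO_y)$ with the kernel of
\[
\Ext^1(\cO_y,\cO_y)\to\Ext^1(Q,\cO_y)=\Ext^1(\cO_{\Gamma_y},\cO_{\Gamma_y}).
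\]
This is the Kodaira--Spencer map of the family of sheaves $\cO_{\Gamma_y}$. A subscheme is recovered from its structure sheaf by taking the annihilator, so the map is injective by (2). Therefore $\mathfrak a=\mathfrak m_y$, and the counit is an isomorphism on every $\cO_y$. These objects form a spanning class, so $\cF$ is fully faithful (\cite[Proposition 1.49]{Huybrechts}).

Finally, $\omega_a\simeq\omega_b$ gives $a^*\omega_X\simeq b^*\omega_Y$, so the left and right adjoints of $\cF$ agree. The image of $\cF$ is then an orthogonal summand of $\Db(X)$, which is indecomposable.
\end{proof}

\section{Spinor varieties}

\subsection{The equivalence}
Put $r=p+1\geq3$. Let $V$ be a vector bundle of rank $2r$ on a smooth projective variety $M$, with a quadratic form valued in a line bundle. Assume that the polar bilinear form $(-,-)$ is nondegenerate, and that the Grassmannian of isotropic subbundles of rank $r$ has two components $\OG^+$ and $\OG^-$. Here \textbf{isotropic} means that the quadratic form vanishes. Let $S^\pm$ be the tautological bundles.

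Let $\OG'$ be the Grassmannian of isotropic subbundles $H$ of rank $r-1$. The two isotropic lines in $H^\perp/H$ give unique subbundles $S^+\supset H$ and $S^-\supset H$ in the two families, and $H=S^+\cap S^-$. This embeds $\OG'$ in $\OG^+\times_M\OG^-$, and it identifies $\OG'$ with the bundle of hyperplanes in $S^\pm$ over $\OG^\pm$. These facts hold in every characteristic.

\begin{construction}\label{construction-spinor}
Set
\[
X^\pm=\bP_{\OG^\pm}(F^*S^\pm),\qquad
\Gamma=\bP_{\OG'}(F^*H)\subset X^+\times X^-.
\]
These are smooth projective varieties, and $\dim X^\pm=\dim M+\binom r2+r-1$. On each of them we write $\ell\subset F^*V$ for the tautological line bundle. We denote the projections by $a:\Gamma\to X^+$ and $b:\Gamma\to X^-$.
\end{construction}

\begin{theorem}\label{theorem-spinor}
The functor $a_*b^*:\Db(X^-)\to\Db(X^+)$ is an equivalence.
\end{theorem}
\begin{proof}
We check the hypotheses of Proposition \ref{proposition-criterion}.

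\emph{Fibers and canonical bundles.}
Consider the bundle of hyperplanes $H\subset S^\pm$ over $X^\pm$. Inside it, $\Gamma$ is the zero scheme of
\[
\ell\to F^*(S^\pm/H)=(S^\pm/H)^{\otimes p}.
\]
On each fiber $\bP^{r-1}$, this section is the $p$-th power of a nonzero linear form. Thus $a$ and $b$ are flat, and their fibers are hypersurfaces of degree $p$ in $\bP^{r-1}$. Since $r\geq3$, condition (1) follows. By adjunction and the equality $r=p+1$,
\begin{equation}\label{equation-canonical}
\omega_{\Gamma/X^\pm}\simeq(S^\pm/H)^{\otimes(p-r)}\otimes\det S^\pm\otimes\ell^{-1}
\simeq\det H\otimes\ell^{-1}.
\end{equation}
In particular $\omega_a\simeq\omega_b$.

For the remaining conditions, fix $y=(S,\ell)\in X^-$, lying over a point $m\in M$.

\emph{Condition (2).}
Let $y_\epsilon$ be a $k[\epsilon]/(\epsilon^2)$-point at $y$ for which the family $\Gamma_{y_\epsilon}$ is constant. The map $X^+\to\bP_M(F^*V)$ sends $\Gamma_{y_\epsilon}$ to the point $(m_\epsilon,\ell_\epsilon)$. Hence $m_\epsilon$ and $\ell_\epsilon$ are constant. The deformation $S_\epsilon$ of $S$ is given by an alternating form $u$ on $S$, characterized by
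\[
u(s,s')=(v,s')\qquad\text{whenever }s+\epsilon v\in S_\epsilon .
\]
On the constant family $\Gamma_y\times\Spec k[\epsilon]/(\epsilon^2)$, the bundle $H$ deforms to a subbundle $H_\epsilon$ contained in both $S_\epsilon$ and the constant bundle $S^+$. Let $h,h'$ be local sections of $H$ on $\Gamma_y$, and lift $h$ to a section $h+\epsilon v$ of $H_\epsilon$. Both $v$ and $h'$ lie in $S^+$, so $u(h,h')=(v,h')=0$.

Thus $u$ defines a section of $\bigwedge^2H^\vee$ on $\bP(S^\vee)$ that vanishes on the hypersurface $\Gamma_y$ of degree $p\geq2$. The restriction of $\bigwedge^2H^\vee$ to a line is a sum of copies of $\cO$ and $\cO(1)$, so the section vanishes on all of $\bP(S^\vee)$. Any two vectors of $S$ lie in a hyperplane. Hence $u=0$.

\emph{Condition (3).}
The scheme $a^{-1}(\Gamma_y)$ parametrizes diagrams of isotropic subbundles of $V_m$,
\[
S\supset H\subset S^+\supset H'\subset S',
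\qquad\text{such that}\quad\ell\subset F^*H\ \text{ and }\ \ell\subset F^*H'.
\]
Here $H,H'$ have rank $r-1$, and $S'$ is in the same family as $S$. The map $b$ sends such a diagram to $(S',\ell)$. Let $\Omega$ be the open subscheme where $S'\neq S$. At every point of $\Omega$ we have $H\neq H'$. Hence $N=H\cap H'$ is a subbundle of rank $r-2$, and the two conditions on $\ell$ together say that $\ell\subset F^*N$.

Let $D$ be the scheme parametrizing pairs $(N,S')$, where $N\subset S$ is a subbundle of rank $r-2$ with $\ell\subset F^*N$, and $S'\supset N$ is a member of the family of $S$ that is everywhere different from $S$. The restriction of $b$ to $\Omega$ factors as
\[
\Omega\xrightarrow{\ q\ }D\longrightarrow X^-\setminus\{y\}.
\]

We claim that $q$ is the $\bP^1$-bundle $\bP(S'/N)$, with tautological line $H'/N$. Indeed, $S/N$ and $S'/N$ are complementary isotropic planes in the quadratic bundle $N^\perp/N$ of rank $4$. A line $H'/N\subset S'/N$ determines $H/N$ as its orthogonal in $S/N$, and then $S^+=H+H'$. Every diagram in $\Omega$ arises uniquely in this way.

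By \eqref{equation-canonical}, the restriction of $\omega_a$ to $\Omega$ is $\det H'\otimes\ell^{-1}$. This is $\cO_q(-1)$ up to a line bundle from $D$, so $q_*(\omega_a|_\Omega)=0$. This proves (3).
\end{proof}

\subsection{The counterexamples}
We distinguish homogeneous varieties by their nef cones.

\begin{lemma}\label{lemma-nef}
Let $X=G/P$ with $P_{\red}=P_I$, for any $p$. The numerical dimensions of the extremal rays of the nef cone of $X$ are the numbers $\dim G/P^\alpha$, for $\alpha\in\Delta\setminus I$.
\end{lemma}
\begin{proof}
The map $G/P_I\to X$ is a finite universal homeomorphism, so a power of Frobenius factors through it. Pullback therefore identifies the rational N\'eron--Severi groups, and it preserves nef cones and numerical dimensions. The nef cone of $G/P_I$ is simplicial, and its rays are the pullbacks of the ample classes of the varieties $G/P^\alpha$.
\end{proof}

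\begin{theorem}\label{theorem-examples}
For $p=2,3,5$ there are nonisomorphic, derived equivalent rational homogeneous varieties of dimensions $9,17,53$, homogeneous under $\SL_5$, $\Spin_{10}$, $E_7$ respectively.
\end{theorem}
\begin{proof}
Let $G$ be the simply connected group whose Dynkin diagram is the chain $\alpha_1,\alpha_3,\alpha_4,\dots,\alpha_{p+2}$, with a further vertex $\alpha_2$ joined to $\alpha_4$. Its type is $A_4$, $D_5$ or $E_7$. Removing $\alpha_1$ leaves a diagram of type $D_{p+1}$, where $D_3=A_3$. We take $\alpha_2,\alpha_3$ as its two spinor vertices, and $\alpha_{p+2}$ as its vector vertex.

Consider the irreducible representation of the Levi factor of $P^{\alpha_1}$ whose highest weight is the fundamental weight attached to $\alpha_{p+2}$. The derived group $\Spin_{2p+2}$ acts on it through the vector representation, so $P^{\alpha_1}$ acts by orthogonal similitudes. We obtain a $G$-equivariant quadratic bundle $V$ of rank $2p+2$ on $M=G/P^{\alpha_1}$, with
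\[
\OG^+=G/(P^{\alpha_1}\cap P^{\alpha_2}),\qquad
\OG^-=G/(P^{\alpha_1}\cap P^{\alpha_3}).
\]
By Theorem \ref{theorem-spinor}, the varieties $X^\pm$ of Construction \ref{construction-spinor} are derived equivalent.

Since $k$ is perfect, a $k$-point of $X^\pm$ is a $k$-point $S$ of $\OG^\pm$ together with the Frobenius twist of a line in $S$. Thus $G$ acts transitively on $X^\pm$, with reduced stabilizers
\[
P^{\alpha_1}\cap P^{\alpha_2}\cap P^{\alpha_{p+2}}
\qquad\text{and}\qquad
P^{\alpha_1}\cap P^{\alpha_3}\cap P^{\alpha_{p+2}}.
\]
The relevant dimensions are as follows.
\[
\begin{array}{c|c|c|c|c|c}
p&G&\dim M&\dim X^\pm&\dim G/P^{\alpha_2}&\dim G/P^{\alpha_3}\\\hline
2&\SL_5&4&9&4&6\\
3&\Spin_{10}&8&17&10&13\\
5&E_7&33&53&42&47
\end{array}
\]
The last two entries of each row differ, so $X^+\not\simeq X^-$ by Lemma \ref{lemma-nef}.
\end{proof}

Together with Theorem \ref{theorem-reconstruction}, and with \cite{BO01} in characteristic $0$, this proves Theorem \ref{theorem-main}.

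\section{Projective duality in characteristic $2$}

Assume $p=2$. Let $V$ be a vector bundle of rank $2m\geq4$ on a smooth projective variety $M$. In this section $L$ and $H$ denote subbundles of $V$ of ranks $1$ and $2m-1$, and $W$ denotes a subbundle of $F^*V$ of rank $m$. Define schemes over $M$ by
\[
X(V)=\{(L,W):F^*L\subset W\},\qquad
Y(V)=\{(H,W):W\subset F^*H\},
\]
\[
\Gamma=\{(L,H,W):L\subset H,\ F^*L\subset W\subset F^*H\}.
\]
Thus $X(V)$ and $Y(V)$ are the Frobenius preimages of $\bP(W)$ and $\bP(W^\perp)$. The three schemes are Grassmann bundles over flag bundles of $V$, so they are smooth projective varieties. The first two have the same dimension.

\begin{theorem}\label{theorem-projective}
The kernel $\cO_\Gamma$ defines an equivalence $\Db(Y(V))\simeq\Db(X(V))$.
\end{theorem}
\begin{proof}
We again apply Proposition \ref{proposition-criterion}. Over $Y(V)$, the variety $\Gamma$ is the zero scheme in $\bP(H)$ of the map $L^{\otimes2}\to F^*H/W$. In suitable coordinates each fiber is
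\[
\{x_1^2=\dots=x_{m-1}^2=0\}\subset\bP^{2m-2},
\]
a complete intersection of dimension $m-1\geq1$. Hence $b$ is flat and (1) holds. Adjunction gives
\[
\omega_b\simeq L\otimes\det H\otimes(\det W)^{-1}.
\]
Replacing $(V,L,H,W)$ by $(V^\vee,H^\perp,L^\perp,W^\perp)$ exchanges $a$ and $b$ and preserves this line bundle. So $a$ is flat, and $\omega_a\simeq\omega_b$.

Fix $y=(H,W)$. A first-order deformation of $y$ that leaves $\Gamma_y$ constant leaves the point of $M$ and the subspace $W$ constant. The deformation of $H$ is then given by a linear form on $H$ vanishing on $\Gamma_y$. Such a form is zero, which proves (2).

Let $D\subset Y(V)\setminus\{y\}$ be the subscheme of pairs $(H',W)$ with the same point of $M$ and the same $W$ as $y$. On $D$, the intersection $N=H\cap H'$ is a subbundle of rank $2m-2$, and $W\subset F^*N$. Away from $y$, the scheme $a^{-1}(\Gamma_y)$ is the zero scheme in $\bP_D(N)$ of the map $L^{\otimes2}\to F^*N/W$. It is a flat family over $D$ of complete intersections of $m-2$ quadrics in $\bP^{2m-3}$, and $\omega_a$ restricts to $\cO(-1)$ on each fiber. The Koszul resolution of this sheaf involves only the line bundles $\cO(-1-2i)$ on $\bP^{2m-3}$ with $0\leq i\leq m-2$. These are acyclic, which proves (3).
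\end{proof}

\begin{corollary}\label{corollary-many}
In characteristic $2$, for every $r\geq1$ there are $2^r$ pairwise nonisomorphic projective homogeneous varieties for $\SL_{8r}$ with equivalent derived categories.
\end{corollary}
\begin{proof}
Let $M$ be the variety of flags of subspaces of dimensions $4,8,\dots,4r$ in $k^{8r}$. Let $V_1,\dots,V_r$ be the successive tautological quotients of rank $4$. For each $i$ choose either $X(V_i)$ or $Y(V_i)$, and form the fiber product over $M$. Changing one choice preserves the derived category, by Theorem \ref{theorem-projective} applied over the fiber product of the other factors.

Each of these $2^r$ varieties is homogeneous under $\SL_{8r}$. Its reduced stabilizer is the stabilizer of a flag whose dimensions are, for $1\leq i\leq r$, the numbers $4i$ and $4i-2$ together with either $4i-3$ or $4i-1$, according to the $i$-th choice. By Lemma \ref{lemma-nef}, the variety determines the numbers $d(8r-d)$, where $d$ runs over these dimensions. All of them satisfy $d\leq4r$, so the variety determines the choices.
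\end{proof}

\end{document}
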